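\documentclass[hidelinks]{article}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\OA}{\mathrm{OA}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Zb}{\overline{Z}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\per}{per}

\title{The parities of random orthogonal Latin squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

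\begin{document}

\maketitle

\begin{abstract}
We prove that if $k$ is fixed and $n$ is large, then every parity allowed by the known linear relations is attained by some $k-2$ mutually orthogonal Latin squares of order $n$, and all of these parities are asymptotically equally likely. This settles, for large orders, a problem of Franceti\'c, Herke, and Wanless. More generally, the parities of all the individual permutations in the squares are jointly uniform subject to these relations, with relative error $n^{-\Omega(n)}$. This is the analogue for orthogonal squares of Cameron's conjecture on random Latin squares. The proof uses switches which act on pairs of resolutions of a hypergraph, together with a theorem comparing a few rows of random orthogonal Latin squares with independent random permutations.
\end{abstract}

\section{Introduction}

An \emph{orthogonal array} $\OA(k,n)$ is a set $A \subseteq [n]^k$, whose elements we call \emph{blocks}, such that for all distinct $i,j \in [k]$ the projection $\sigma_{ij} \colon A \to [n]^2$, $z \mapsto (z_i,z_j)$, is a bijection. Reading the first two coordinates as a row and a column, and the others as symbols, identifies $A$ with a list of $k-2$ \emph{mutually orthogonal Latin squares} (MOLS) of order $n$. For distinct $c,i,j \in [k]$ and $s \in [n]$, the blocks with $z_c = s$ define a permutation $z_i \mapsto z_j$ of $[n]$. Let $\tau^c_{ij}(s) \in \mathbb{F}_2$ denote its parity, and let $\tau^c_{ij} = \sum_s \tau^c_{ij}(s)$. We call the family $(\tau^c_{ij}(s))$ the \emph{parity pattern} of $A$, and the family $(\tau^c_{ij})$ its \emph{$\tau$-parity}. For $k=3$, the pattern lists the parities of the rows, columns, and symbols of a Latin square.

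These bits are not independent. Inverting and composing permutations gives
\begin{equation} \label{eq:local}
    \tau^c_{ij}(s) = \tau^c_{ji}(s) \qquad \text{and} \qquad \tau^c_{ij}(s) + \tau^c_{jj'}(s) = \tau^c_{ij'}(s),
\end{equation}
and an identity of Janssen \cite{janssen} and Zappa \cite{zappa} gives
\begin{equation} \label{eq:global}
    \tau^c_{ij} + \tau^i_{cj} + \tau^j_{ci} = \binom{n}{2} \pmod 2.
\end{equation}
A pattern is \emph{plausible} if it satisfies \eqref{eq:local} and \eqref{eq:global}. Plausible $\tau$-parities are defined in the same way, with $s$ omitted from \eqref{eq:local}. Both are easy to count. A solution of \eqref{eq:local} is specified by the $k(k-2)n$ free bits $\tau^1_{2i}(s)$ and $\tau^c_{1i}(s)$, $c \ge 2$. Given \eqref{eq:local}, the four instances of \eqref{eq:global} within a set of four coordinates sum to zero, so it is enough to impose \eqref{eq:global} on the triples $1 < i < j$. Each of these equations can be solved for $\tau^j_{1i}(1)$, which appears in none of the others. Thus plausible patterns form an affine space of dimension
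$$
    d(k,n) = k(k-2)n - \binom{k-1}{2},
$$
and, similarly, plausible $\tau$-parities form one of dimension $k(k-2) - \binom{k-1}{2} = \binom{k}{2} - 1$.

Parities of orthogonal arrays were introduced, with a view to projective planes, by Glynn and Byatt \cite{glynn} and by Franceti\'c, Herke, and Wanless \cite{fhw}. The latter authors raised the problem of whether there are any further relations, that is, whether every plausible $\tau$-parity occurs. They found further relations for $k = n+1$, proved that there are none if $k \le 5$ and $n$ is large, and left the general case open. The distribution of the $\tau$-parity has been determined for $k=3$, where it is asymptotically uniform by the work of Alpoge \cite{alpoge} and of Cavenagh and Wanless \cite{cavenagh}. We extend both the existence and the equidistribution to every $k$.

\begin{theorem} \label{thm:coarse}
    For every $k \ge 3$ there exists $C > 0$ such that, for sufficiently large $n$, each plausible $\tau$-parity is the $\tau$-parity of a uniformly random $\OA(k,n)$ with probability
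    $$
        2^{1 - \binom{k}{2}} \pm (C/\sqrt{n})^{n^2}.
    $$
    In particular, every plausible $\tau$-parity occurs.
\end{theorem}

The whole pattern is harder to control, even for a single square. Cameron conjectured that the row parities of a random Latin square behave like independent coin flips. After an early result of H\"aggkvist and Janssen \cite{haggkvist}, this was proved by Kwan, Petrova, and Sawhney \cite{kps}, to whom we refer for the history. Recently, Greenhill, Kopfov\'a, Kwan, and Petrova \cite{gkkp} showed that for $k=3$ every plausible pattern has probability $2^{-3n+o(n)}$, and asked for an estimate accurate to a factor $1+o(1)$. Their arguments switch $2 \times 2$ subsquares and short cycles. Such a switch in one square generally destroys its orthogonality to the others, and we know of no previous result on the distribution of the pattern for $k \ge 4$. Our main theorem determines it for all $k$.

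\begin{theorem} \label{thm:main}
    For every $k \ge 3$ there exists $\eps > 0$ such that, for sufficiently large $n$, each plausible pattern is the parity pattern of a uniformly random $\OA(k,n)$ with probability
    $$
        \big(1 \pm n^{-\eps n}\big)\, 2^{-d(k,n)}.
    $$
\end{theorem}

The case $k=3$ gives the estimate asked for in \cite{gkkp}. For larger $k$, it follows that orthogonality creates essentially no dependence between the parities of different squares.

\begin{corollary} \label{cor:mols}
    Fix $t \ge 1$. For each of $t$ squares, prescribe the parities of all its rows, columns, and symbols, subject to \eqref{eq:global}. Then a uniformly random list of $t$ MOLS of order $n$ has these parities with probability $(1+o(1))2^{-t(3n-1)}$. In particular, all its rows are even with probability $(1+o(1))2^{-tn}$.
\end{corollary}
\begin{proof}
    Let $k = t+2$. We are prescribing the free bits $\tau^1_{2i}(s)$, $\tau^2_{1i}(s)$, and $\tau^i_{12}(s)$ for $i \ge 3$, subject to \eqref{eq:global} for the triples $\{1,2,i\}$. For $3 \le i < j$ the bit $\tau^j_{1i}(1)$ is not prescribed, so the equation for $\{1,i,j\}$ can be satisfied. Hence plausible patterns project onto the affine space of all $2^{t(3n-1)}$ prescriptions. The fibres have equal size, and Theorem \ref{thm:main} applies.
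\end{proof}

One ingredient of the proof has nothing to do with parity. Let $\cM$ be the set of \emph{perfect matchings} of $[n]^{k-1}$, that is, sets of $n$ tuples no two of which agree in any coordinate. The \emph{layer} $x_s \in \cM$ of an orthogonal array consists of the blocks with $z_k = s$, with the last coordinate deleted. If this coordinate is taken as the row index, then $x_s$ encodes the $s$-th row of all $k-2$ squares. We write $\nu$ for the uniform probability measure on any power of $\cM$. The next theorem says that whatever is very unlikely for independent layers is also very unlikely in a random array.

\begin{theorem} \label{thm:transfer}
    For every $k \ge 3$ there exist $\delta, \theta \in (0,1/10)$ such that, for sufficiently large $n$, $m = \lfloor n^\delta \rfloor$, and every $\cB \subseteq \cM^m$, the layers of a uniformly random $\OA(k,n)$ satisfy
    $$
        \Pr[(x_1, \ldots, x_m) \in \cB] \le \exp\big(n^{1 - \delta/3}\big)\, \nu(\cB)^\theta.
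    $$
\end{theorem}

Section \ref{sec:strategy} describes the method, proves the Switching Lemma (Lemma \ref{lemma:switch}), and gives a short proof of Theorem \ref{thm:coarse}. The counting estimates that we need are established in Section \ref{sec:properties}. In Section \ref{sec:main} we deduce Theorems \ref{thm:transfer} and \ref{thm:main}, and Section \ref{sec:concluding} discusses some remaining questions.

\paragraph{Notation.} From now on $k \ge 3$ is fixed, $n$ is sufficiently large, and implicit constants depend only on $k$. Logarithms are natural. We put
$$
    r = k-1, \qquad Q = \binom{k}{2}, \qquad N = n^2,
$$
so that $|\cM| = n!^{\,r-1}$. The set of all $\OA(k,n)$ is denoted by $\cA$. We also view its elements as $K_k$-decompositions of the complete $k$-partite graph whose parts $V_1, \ldots, V_k$ are copies of $[n]$. The \emph{sign} of a bijection between two linearly ordered finite sets is $-1$ to the power of its number of inversions. Sets of tuples are ordered lexicographically unless stated otherwise.

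\section{Proof Strategy} \label{sec:strategy}

We begin by listing the linear functionals which could be biased. Given a solution of \eqref{eq:local}, for each $(c,s)$ there are bits $u_{c,s,i}$, $i \neq c$, with $\tau^c_{ij}(s) = u_{c,s,i} + u_{c,s,j}$, and they are unique up to flipping all of them. Hence the linear functionals on the solution space of \eqref{eq:local} are
$$
    L_U = \sum_{c,s} \sum_{i \in U_{c,s}} u_{c,s,i},
$$
where $U = (U_{c,s})$ ranges over all families of sets $U_{c,s} \subseteq [k] \setminus \{c\}$ of even size. The functionals of the $\tau$-parity are those for which $U_{c,s}$ does not depend on $s$. Let $\chi_U(A)$ be the value of $(-1)^{L_U}$ on the pattern of $A$. Writing $A_{c,s} = \{z \in A \colon z_c = s\}$, we have
\begin{equation} \label{eq:chi}
    \chi_U(A) = \prod_{c,s} \prod_{i \in U_{c,s}} \sgn\big(A_{c,s} \to [n],\ z \mapsto z_i\big).
\end{equation}
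For a graph $F$ on $[k]$ with an even number of edges, let $\sgn_F(A) = \prod_{ij \in F,\, i<j} \sgn(\sigma_{ij})$. Since $|F|$ is even, this does not depend on how $A$ is ordered.

\begin{lemma} \label{lemma:types}
    Every family $U$ satisfies at least one of the following:
    \begin{enumerate}[(C1)]
        \item \label{type:trivial} $L_U$ is a (possibly empty) sum of left-hand sides of \eqref{eq:global};
        \item \label{type:global} $\chi_U = \sgn_F$ or $\chi_U = -\sgn_F$ for some non-empty graph $F$ with an even number of edges;
        \item \label{type:local} $U_{c,s} \neq U_{c,s'}$ for some $c$, $s$, and $s'$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Suppose \ref{type:local} fails, and write $U_c = U_{c,s}$. We use two observations from \cite{fhw}. First, $\sigma_{cj}\sigma_{ci}^{-1}$ acts on each $\{s\} \times [n]$ with parity $\tau^c_{ij}(s)$. Splitting each $U_c$ into pairs, we get $\chi_U = \prod_c \prod_{i \in U_c} \sgn(\sigma_{ci})$. Second, $\sgn(\sigma_{ij}) \sgn(\sigma_{ji}) = (-1)^{\binom{n}{2}}$. Therefore $\chi_U = \pm \sgn_F$, where $F$ consists of the pairs $ij$ for which exactly one of $i \in U_j$ and $j \in U_i$ holds. Note that $|F| \equiv \sum_c |U_c| \equiv 0 \pmod 2$.

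    If $F$ is non-empty, we have \ref{type:global}. Otherwise, the sets $U_c$ are the neighbourhoods in a graph on $[k]$ with all degrees even. Such a graph is a sum of triangles over $\mathbb{F}_2$, and the triangle $cij$ corresponds to the left-hand side of \eqref{eq:global}. This gives \ref{type:trivial}.
\end{proof}

The difficult case is \ref{type:local}, as $\chi_U$ may then depend on as little as one row. To deal with it, we take a few layers and split their union into perfect matchings anew. Any such splitting produces another orthogonal array: the projections $\sigma_{ij}$ with $i,j \le r$ have the same image as before, and $\sigma_{ik}$ is a bijection because all the layers are perfect matchings. It is convenient to describe this operation in a labelled model.

\begin{definition}
    Let $\ell \ge 2$, and let $E$ be a linearly ordered set of $\ell n$ \emph{labels}. A \emph{configuration} is a map $\omega = (\omega_1, \ldots, \omega_r) \colon E \to [n]^r$ such that each $\omega_i$ takes every value $\ell$ times. A \emph{colouring} is a map $\beta \colon E \to [\ell]$ which takes every value $n$ times. We say that $\beta$ \emph{resolves} $\omega_i$ if $(\beta, \omega_i) \colon E \to [\ell] \times [n]$ is a bijection, and that it resolves $\omega$, written $\beta \sim \omega$, if it resolves every $\omega_i$. In this case $\omega(\beta^{-1}(a)) \in \cM$ for each $a \in [\ell]$.

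    A \emph{signing} consists of sets $S_1, \ldots, S_r \subseteq [\ell]$ and $T_1, \ldots, T_r \subseteq [n]$ such that every colour lies in an even number of the sets $S_i$, and some $S_i$ equals $\{1\}$ or $[\ell] \setminus \{1\}$. For $\beta \sim \omega$, it defines
    $$
        \psi(\omega, \beta) = \prod_{i=1}^r \Big( \prod_{a \in S_i} \sgn\big(\omega_i|_{\beta^{-1}(a)}\big) \prod_{v \in T_i} \sgn\big(\beta|_{\omega_i^{-1}(v)}\big) \Big).
    $$
    We put $Z(\omega) = |\{\beta \colon \beta \sim \omega\}|$ and $Z^{\pm}(\omega) = \big|\sum_{\beta \sim \omega} \psi(\omega, \beta)\big|$.
\end{definition}

Both $Z$ and $Z^\pm$ depend only on the multiset of tuples $\omega(e)$. Indeed, reordering $E$ does not change the product of the factors of the first kind, since each colour class occurs in an even number of them, and it multiplies each factor of the second kind by a sign independent of $\beta$. For $X \in \cM^\ell$ we may thus write $Z(X)$ and $Z^\pm(X)$, referring to the multiset union of the matchings in $X$.

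We want to show that $Z^\pm$ is usually much smaller than $Z$. Rather than modifying a resolution of a given configuration, we expand $(Z^\pm)^2$ and modify the configuration underneath a given \emph{pair} of colourings.

\begin{definition}[Switcher]
    A \emph{switcher} for a pair of colourings $(\alpha, \beta)$ is a pair of distinct labels $e, e'$ such that $\alpha(e) = \alpha(e') = 1$ and $\beta(e) = \beta(e') \neq 1$.
\end{definition}

The name, and the scheme of refuting a linear relation over $\mathbb{F}_2$ by a small gadget with two states, are those of Christoph, Nenadov, and Petrova \cite{cnp}. In \cite{kps, gkkp} the corresponding role is played by $2 \times 2$ subsquares. The advantage of working with pairs is that switchers are supplied by the pigeonhole principle, unless $\alpha$ and $\beta$ have almost the same first class.

\begin{lemma}[Switching Lemma] \label{lemma:switch}
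    Fix a signing, and let $\alpha$ and $\beta$ be colourings with $|\alpha^{-1}(1) \cap \beta^{-1}(1)| \le n - \ell$. Then
    $$
        \sum_{\omega \colon \alpha \sim \omega,\ \beta \sim \omega} \psi(\omega, \alpha)\, \psi(\omega, \beta) = 0.
    $$
\end{lemma}
\begin{proof}
    At least $\ell$ labels in $\alpha^{-1}(1)$ receive one of the colours $2, \ldots, \ell$ from $\beta$, so there is a switcher $e, e'$. Let $b = \beta(e)$, and choose $i$ such that $S_i$ is $\{1\}$ or its complement. Exchanging the values $\omega_i(e)$ and $\omega_i(e')$ is an involution on the configurations resolved by both colourings. We check that it negates the summand.

    Among the restrictions of $\omega_i$ to the classes of $\alpha$ and $\beta$, precisely those to $\alpha^{-1}(1)$ and $\beta^{-1}(b)$ change sign, and exactly one of $1$ and $b$ belongs to $S_i$. For $v \in T_i$, the product $\sgn(\alpha|_{\omega_i^{-1}(v)}) \sgn(\beta|_{\omega_i^{-1}(v)})$ is the sign of the permutation $\alpha(f) \mapsto \beta(f)$, $f \in \omega_i^{-1}(v)$. This permutation does not change, because $e$ and $e'$ have the same pair of colours.
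\end{proof}

\paragraph{Proof strategy.} The proof of Theorem \ref{thm:main} runs as follows.
\begin{enumerate}[(S1)]
    \item \label{step:fourier} By Fourier inversion, reduce the problem to bounding $\E[\chi_U]$ in cases \ref{type:global} and \ref{type:local}. The former is covered by Lemma \ref{lemma:global} below.
    \item \label{step:resample} In case \ref{type:local}, choose $m$ layers and condition on their union and on all the other layers. The conditional expectation of $\chi_U$ has absolute value $Z^\pm / Z$.
    \item \label{step:small} Show that this ratio is at most $n^{-\Omega(n)}$, except with probability $n^{-\Omega(n)}$:
    \begin{enumerate}[(S3.a)]
        \item \label{step:independent} for independent layers, using the Switching Lemma;
        \item \label{step:transfer} for the layers of a random array, using Theorem \ref{thm:transfer}.
    \end{enumerate}
\end{enumerate}

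In case \ref{type:global} every block contributes to the sign, and there is enough cancellation to bound the signed count directly. For $k=3$, a bound of the following type is due to Alpoge \cite{alpoge}. Our proof groups operators into anticommuting families, a standard way of bounding fermionic Hamiltonians (see, for example, \cite{hastings}).

\begin{lemma} \label{lemma:global}
    If $F$ is a non-empty graph on $[k]$ with an even number of edges, then
    $$
        \Big| \sum_{A \in \cA} \sgn_F(A) \Big| \le \big(e\, n^{k - 5/2}\big)^N.
    $$
\end{lemma}
\begin{proof}
    Consider the Euclidean space with an orthonormal basis $\mathbf{v}_S$, $S \subseteq [n]^2$. For $u \in [n]^2$ define
    $$
        g_u^+ \mathbf{v}_S = \mathbf{v}_{S \triangle \{u\}} \qquad \text{and} \qquad g_u^- \mathbf{v}_S = (-1)^{|\{u' \in S \colon u' < u\}|}\, \mathbf{v}_{S \triangle \{u\}}.
    $$
    These operators are symmetric and square to the identity. The $g_u^+$ commute with each other, whereas $g_u^- g_{u'}^- = - g_{u'}^- g_u^-$ for $u \neq u'$. Take the tensor product of $Q$ copies of this space, indexed by the pairs $i < j$. For $z \in [n]^k$, let $\Gamma_z$ act on the factor $ij$ as $g^-_{(z_i,z_j)}$ if $ij \in F$, and as $g^+_{(z_i,z_j)}$ otherwise. Put $\Gamma = \sum_z \Gamma_z$, and let $\mathbf{a}$ and $\mathbf{b}$ be the $Q$-th tensor powers of $\mathbf{v}_\varnothing$ and $\mathbf{v}_{[n]^2}$.

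    The number $\langle \mathbf{b}, \Gamma_{z^1} \cdots \Gamma_{z^N} \mathbf{a} \rangle$ vanishes unless, in each factor, every $u \in [n]^2$ is used exactly once. This means that $z^1, \ldots, z^N$ is an ordering of some $A \in \cA$. In that case the signs collected in a factor $ij \in F$ count the inversions of $\sigma_{ij}$ with respect to this ordering, so the number equals $\sgn_F(A)$. Thus
    $$
        N! \sum_{A \in \cA} \sgn_F(A) = \langle \mathbf{b}, \Gamma^N \mathbf{a} \rangle.
    $$

    Fix an edge $ij \in F$. Adding $1$ modulo $n$ to all the coordinates other than $i$ and $j$ splits $[n]^k$ into $n^{k-1}$ orbits of size $n$. Two distinct tuples $z, z'$ in an orbit agree exactly in the coordinates $i$ and $j$, so their projections differ on exactly $|F| - 1$ edges of $F$. This number is odd, hence $\Gamma_z \Gamma_{z'} = - \Gamma_{z'} \Gamma_z$. The sum of $\Gamma_z$ over an orbit is therefore a symmetric operator whose square is $n$ times the identity, and it has norm $\sqrt{n}$. Consequently $\|\Gamma\| \le n^{k - 1/2}$, and the lemma follows from $N! \ge (n^2/e)^N$.
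\end{proof}

This already suffices for the $\tau$-parity.

\begin{proof}[Proof of Theorem \ref{thm:coarse}]
    Let $\tau$ be a random element of an affine space of dimension $d$ over $\mathbb{F}_2$. By Fourier inversion, for every point $\pi$ of this space we have
    \begin{equation} \label{eq:fourier}
        \big| \Pr[\tau = \pi] - 2^{-d} \big| \le \max_L \big| \E[(-1)^{L(\tau)}] \big|,
    \end{equation}
    where $L$ ranges over the linear functionals which are not constant on the space. For the space of plausible $\tau$-parities, such a functional satisfies neither \ref{type:trivial} nor \ref{type:local}, so it satisfies \ref{type:global}. By the work of Keevash (see Lemma \ref{lemma:lower} below), $|\cA| \ge (n^{k-2} e^{-Q})^N$. Lemma \ref{lemma:global} now gives
    \begin{equation} \label{eq:globalbias}
        |\E[\sgn_F]| \le \big(e^{Q+1} / \sqrt{n}\big)^N,
    \end{equation}
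    and the theorem holds with $C = e^{Q+1}$.
\end{proof}

\section{Properties of random orthogonal arrays} \label{sec:properties}

We first prove a weak version of Theorem \ref{thm:transfer} by comparing upper and lower bounds on the number of arrays. This approach to random designs goes back to Kwan \cite{kwan}, and a version for Latin squares with prescribed rows appears in \cite{gkkp}. The two bounds are obtained by the methods of Keevash \cite{keevashcounting} and Luria \cite{luria}. We include their proofs since we need polynomially small error terms. Throughout, let
$$
    \Lambda = (k-2) \log n - (Q-1).
$$
The lower bound relies on the following special case of \cite[Theorem 1.7]{keevash2}.

\begin{theorem}[\cite{keevash2}] \label{thm:keevash}
    There exist $h \ge k$ and $\xi_0 > 0$, depending only on $k$, such that the following holds for sufficiently large $n$ and $p \ge n^{-\xi_0}$. Let $G$ be a $k$-partite graph with parts $V_1, \ldots, V_k$ of size $n$, and suppose that:
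    \begin{itemize}
        \item any two parts span $pn^2$ edges, and every vertex has equally many neighbours in each of the other parts;
        \item for every $j$, every set $S$ of at most $h$ vertices outside $V_j$ has $(1 \pm n^{-1/5}) n p^{|S|}$ common neighbours in $V_j$.
    \end{itemize}
    Then $G$ has a $K_k$-decomposition.
\end{theorem}

\begin{lemma} \label{lemma:lower}
    There exists $\eta = \eta(k) \in (0, 1/Q]$ such that $\log |\cA| \ge N \Lambda - n^{2 - \eta}$.
\end{lemma}
\begin{proof}
    Choose $\kappa \ge Q$ large in terms of $k$, and let $\xi = \min\{\xi_0, 1/(20\kappa), 1/(10h)\}$. Starting from the complete $k$-partite graph $G_0$, obtain $G_{t+1}$ by deleting the edges of a uniformly random copy of $K_k$ in $G_t$. For $t \le t^* = \lfloor (1 - n^{-\xi}) N \rfloor$, put
    $$
        p_t = 1 - t/N \qquad \text{and} \qquad f_t = n^{-1/4} p_t^{-\kappa} \le n^{-1/5}.
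    $$
    Call $G_t$ \emph{typical} if, for every $j$, every set $S$ of at most $h$ vertices outside $V_j$ has $(1 \pm f_t) n p_t^{|S|}$ common neighbours in $V_j$. Counting vertex by vertex, a typical $G_t$ has $(1 \pm O(f_t)) n^k p_t^Q$ copies of $K_k$, and each of its edges lies in $(1 \pm O(f_t)) n^{k-2} p_t^{Q-1}$ of them. Here, and in the drift estimate below, the implicit constants do not depend on $\kappa$.

    \begin{claim}
        With probability $1 - o(1)$, all of $G_0, \ldots, G_{t^*}$ are typical.
    \end{claim}
    \begin{proof}
        Stop the process at the first graph which is not typical. Fix $j$ and a non-empty $S$, let $Y_t$ be the number of common neighbours of $S$ in $V_j$, and let $y_t = Y_t / (n p_t^{|S|})$. Suppose $G_t$ is typical. Two edges lie together in at most $n^{k-3} \le f_t n^{k-2} p_t^{Q-1}$ copies of $K_k$, so a given common neighbour is lost in the next step with probability $(|S| \pm O(f_t)) / (N p_t)$. Since $p_{t+1} / p_t = 1 - 1/(N p_t)$, we get
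        $$
            \big| \E[y_{t+1} - y_t \mid G_t] \big| = O\Big( \frac{f_t}{N p_t} \Big).
        $$
        The total drift up to time $t$ is thus $O\big(n^{-1/4} \int_{p_t}^1 p^{-\kappa - 1}\, dp\big) = O(f_t / \kappa)$, which is at most $f_t / 2$ by the choice of $\kappa$.

        In each step $Y_t$ drops by at most one, and does so with probability $O(1/n)$. As $n p_t^{|S|} \ge n^{0.9}$, the martingale part of $y_t$ has increments at most $n^{-0.9}$ and total conditional variance $O(n^{-0.8})$. By Freedman's inequality \cite{freedman}, its absolute value ever reaches $n^{-1/4}/2$ with probability $\exp(-\Omega(n^{0.3}))$. Outside this event we have $|y_t - 1| \le f_t$ up to and including the stopping time. A union bound over $j$ and $S$ finishes the proof.
    \end{proof}

    By the claim, there are at least $\frac12 \prod_{t < t^*} (1 - O(n^{-1/5})) n^k p_t^Q$ runs in which all the graphs are typical. Theorem \ref{thm:keevash} extends each of them to an orthogonal array, and each array arises from at most $\prod_{t < t^*} N p_t$ runs. Using $\prod_{t < t^*} p_t \ge N!/N^N \ge e^{-N}$, we obtain
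    $$
        \log |\cA| \ge t^* (k-2) \log n - (Q-1) N - O(N n^{-1/5}) \ge N \Lambda - O(n^{2 - \xi} \log n).
    $$
    We may take $\eta = \xi / 2$.
\end{proof}

We fix this value of $\eta$ for the rest of the paper.

\begin{lemma} \label{lemma:upper}
    Let $J = \lfloor n^{1 - \eta/2} \rfloor$. For every $X \in \cM^J$, the layers of a uniformly random $\OA(k,n)$ satisfy
    $$
        \Pr[(x_1, \ldots, x_J) = X] \le |\cM|^{-J} \exp\big(O(n^{2 - \eta})\big).
    $$
\end{lemma}
\begin{proof}
    We may assume that $X$ extends to an array. Its extensions are the $K_k$-decompositions of the graph $G$ of uncovered edges. Put $\rho = J/n$ and $N' = (1 - \rho) N$, so that $G$ has $Q N'$ edges. The covered edges between any two of $V_1, \ldots, V_r$ form a $J$-regular graph. Hence, for a random tuple in $V_1 \times \dots \times V_r$, a given pair of its entries is covered with probability $\rho$, and two given pairs are both covered with probability $\rho^2$. By the Bonferroni inequalities, $G$ has $N' \Delta$ copies of $K_k$, where
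    $$
        \Delta = n^{k-2} \Big( 1 - \binom{r}{2} \rho + O(\rho^2) \Big).
    $$
    In other words, the number $\Delta_e$ of copies containing an edge $e$ is $\Delta$ on average.

    Let $\mathcal{D}$ be a uniformly random decomposition of $G$. Give the edges independent uniform weights from $[0,1]$, and reveal the cliques of $\mathcal{D}$ containing them in order of decreasing weight. Let $M_e = 1$ if $e$ is already covered when its turn comes. Otherwise, let $M_e$ be the number of copies of $K_k$ which contain $e$ and are edge-disjoint from the revealed cliques. By the chain rule, the entropy of $\mathcal{D}$ is at most $\sum_e \E[\log M_e]$.

    Condition on $\mathcal{D}$ and on the weight $u$ of $e$. With probability $u^{Q-1}$, the edge $e$ is not yet covered at its turn. Given this, a copy through $e$ whose edges lie in $Q$ distinct cliques of $\mathcal{D}$ is counted by $M_e$ with probability $u^{Q(Q-1)}$. Every other copy through $e$ shares three vertices with a clique of $\mathcal{D}$. One of the three lies outside $e$ and is determined by the other two, so there are at most $k^3 n^{k-3}$ such copies. Two applications of Jensen's inequality bound the entropy by
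    $$
        \sum_e \int_0^1 u^{Q-1} \log\big( \Delta_e u^{Q(Q-1)} + k^3 n^{k-3} \big)\, du \le N' \int_0^1 \log\big( \Delta v^{Q-1} + k^3 n^{k-3} \big)\, dv.
    $$
    As $\log(1+y) \le Q y^{1/Q}$, the last integral is $\log \Delta - (Q-1) + O(n^{-1/Q})$. Moreover, $\Lambda + \binom{r}{2} = (k-2)(\log n - 1)$, so $n(\Lambda + \binom{r}{2}) = \log |\cM| - O(\log n)$. The logarithm of the number of extensions is therefore at most
    $$
        (1 - \rho) N \Big( \Lambda - \binom{r}{2} \rho \Big) + O(J^2 + n^{2 - 1/Q}) = N \Lambda - J \log |\cM| + O(n^{2 - \eta}).
    $$
    It remains to divide by $|\cA|$ and use Lemma \ref{lemma:lower}.
\end{proof}

The error in Lemma \ref{lemma:upper} is far too large for a few layers. By symmetry, however, it is shared among many groups of layers.

\begin{lemma} \label{lemma:weak}
    Let $1 \le m, L \le n^{\eta/5}$, and let $X \in \cM^m$ satisfy $\Pr[(x_1, \ldots, x_m) = X] \ge |\cM|^{-m}$. If $\cE \subseteq \cM^L$ and $\nu(\cE) \le \exp(-n^{1 - \eta/4})$, then
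    $$
        \Pr[(x_{m+1}, \ldots, x_{m+L}) \in \cE \mid (x_1, \ldots, x_m) = X] \le 1/2.
    $$
\end{lemma}
\begin{proof}
    Condition on $(x_1, \ldots, x_m) = X$. Define the \emph{deficit} of a group of $t$ layers as $t \log |\cM|$ minus their joint entropy. By Lemma \ref{lemma:upper}, each value of $(x_{m+1}, \ldots, x_J)$ has probability at most $|\cM|^{m-J} \exp(O(n^{2-\eta}))$, so these layers have deficit $O(n^{2 - \eta})$. They contain $\Omega(J/L)$ disjoint groups of $L$ layers, which are identically distributed since permuting the layers preserves $\cA$. The deficit is non-negative and superadditive, thus each group has deficit $O(L n^{1 - \eta/2}) = o(n^{1 - \eta/4})$. On the other hand, a group which lies in $\cE$ with probability $q$ has deficit at least $q \log(1/\nu(\cE)) - \log 2$. Hence $q = o(1)$.
\end{proof}

\subsection{Resolving a union of random matchings}

In this subsection $\ell_0 \le \ell \le n^{1/3}$, where $\ell_0$ is large in terms of $k$, and $X \in \cM^\ell$ has distribution $\nu$. We use the planting and overlap arguments familiar from random graph colouring \cite{coja, naor}.

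Let $\Zb$ be the mean of $Z(\omega)$ for a uniformly random configuration $\omega$. There are $P = (\ell n)! / n!^{\ell} \le \ell^{\ell n}$ colourings, and each resolves $\omega$ with probability $(\ell!^n / P)^r$. Thus
\begin{equation} \label{eq:mean}
    \Zb \ge \ell!^{rn}\, \ell^{-(r-1) \ell n}.
\end{equation}
Conditioned on $\alpha \sim \omega$, for a fixed colouring $\alpha$, the restrictions $\omega_i|_{\alpha^{-1}(a)}$ are independent uniform bijections, so the matchings $\omega(\alpha^{-1}(a))$ have joint distribution $\nu$. Summing over $\alpha$, every function $f$ of the multiset union satisfies
\begin{equation} \label{eq:plant}
    \E_\nu[f(X)] = \E_\omega[Z(\omega) f(\omega)] / \Zb.
\end{equation}
In particular, for every $\zeta > 0$ we have
\begin{equation} \label{eq:many}
    \nu\big( Z(X) < \zeta \Zb \big) \le \zeta.
\end{equation}
This remains true if the first matching of $X$ is fixed. Indeed, permuting $[n]$ separately in each coordinate preserves $\nu$ and $Z$, and these permutations act transitively on $\cM$.

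The \emph{overlap} of colourings $\alpha$ and $\beta$ is the matrix $R$ with entries $R_{ab} = |\alpha^{-1}(a) \cap \beta^{-1}(b)|$. Let $\cR$ be the set of all overlaps. For a fixed $\alpha$, the number of colourings $\beta$ with overlap $R$ is
$$
    B(R) = \frac{n!^{\ell}}{\prod_{a,b} R_{ab}!}.
$$
If both colourings resolve $\omega_i$, then each $v \in [n]$ defines a permutation $\pi_v \colon \alpha(e) \mapsto \beta(e)$, $e \in \omega_i^{-1}(v)$, and the matrices of these permutations sum to $R$. Let $K(R)$ be the number of sequences $(\pi_1, \ldots, \pi_n)$ with this sum. Each sequence comes from exactly $\prod_{a,b} R_{ab}!$ maps $\omega_i$, so
\begin{equation} \label{eq:both}
    \Pr[\beta \text{ resolves } \omega_i \mid \alpha \sim \omega] = K(R) / B(R),
\end{equation}
and these events are conditionally independent for different $i$. To bound $K(R)$ we use the sharp permanent inequality of Bristiel and Caputo.

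\begin{theorem}[\cite{bristiel}] \label{thm:permanent}
    Let $\gamma = \log(\ell!) / (\ell \log \ell)$. Every non-negative $\ell \times \ell$ matrix $(y_{ab})$ satisfies
    $$
        \per(y) \le \prod_{a} \Big( \sum_b y_{ab}^{1/\gamma} \Big)^{\gamma}.
    $$
\end{theorem}

\begin{lemma} \label{lemma:overlap}
    For every $R \in \cR$ and $0 \le \theta \le 1/(4r)$, we have
    $$
        B(R)^{1-r} \Big( K(R)^{1-\theta}\, \ell!^{\theta n} \Big)^r \le \frac{\Zb}{|\cR|} \exp\Big( \frac{2n}{3\sqrt{\ell}} \Big)\, \ell^{-R_{11}/4}.
    $$
\end{lemma}
\begin{proof}
    Let $D = \sum_{a,b} R_{ab} \log(\ell R_{ab} / n)$, and note that each row of $R$ contributes a non-negative amount to $D$. The standard estimate for multinomial coefficients gives
    $$
        B(R) \ge (n+1)^{-\ell^2} \ell^{\ell n} e^{-D}.
    $$
    By Theorem \ref{thm:permanent}, the matrix $y_{ab} = (R_{ab}/n)^\gamma$ has permanent at most $1$. Expanding $\per(y)^n$, we get $K(R) \prod_{a,b} y_{ab}^{R_{ab}} \le 1$, that is,
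    $$
        K(R) \le \ell!^n e^{-\gamma D}.
    $$
    As $\ell_0$ is large, $\gamma \ge 1 - 1/(4r)$ and so $r (1 - \theta) \gamma \ge r - 1/2$. Together with \eqref{eq:mean}, this bounds the left-hand side in the lemma by $(n+1)^{r \ell^2} \Zb e^{-D/2}$.

    Next, put $w_1 = \sqrt{\ell}$ and $w_b = 1$ for $b \ge 2$. By Jensen's inequality,
    $$
        \sum_b R_{1b} \log \frac{w_b n}{\ell R_{1b}} \le n \log \Big( \frac{1}{\ell} \sum_b w_b \Big) \le \frac{n}{\sqrt{\ell}},
    $$
    so the first row alone gives $D \ge \frac12 R_{11} \log \ell - n / \sqrt{\ell}$. Finally, $|\cR| \le (n+1)^{\ell^2}$, and $\ell \le n^{1/3}$ implies $(n+1)^{(r+1)\ell^2} \le \exp(n / (6\sqrt{\ell}))$.
\end{proof}

The first application of this estimate is the cancellation needed in Step \ref{step:independent}.

\begin{lemma} \label{lemma:cancel}
    Let $\lambda = \ell^{-n/20}$. For every signing, $\nu\big( Z^\pm(X) > \lambda Z(X) \big) \le 2 \lambda$.
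\end{lemma}
\begin{proof}
    Expand $\E_\omega[Z^\pm(\omega)^2]$ as a sum over pairs $(\alpha, \beta)$. By the Switching Lemma, only pairs whose overlap has $R_{11} > n - \ell$ contribute. By \eqref{eq:both}, each of them contributes at most $\Pr[\alpha \sim \omega] (K(R)/B(R))^r$. Since $\sum_\alpha \Pr[\alpha \sim \omega] = \Zb$, equation \eqref{eq:plant} and Lemma \ref{lemma:overlap} with $\theta = 0$ give
    $$
        \E_\nu\Big[ \frac{(Z^\pm)^2}{Z} \Big] = \frac{\E_\omega[(Z^\pm)^2]}{\Zb} \le \sum_{R \colon R_{11} > n - \ell} B(R)^{1-r} K(R)^r \le \Zb e^{n / \sqrt{\ell}}\, \ell^{-(n - \ell)/4} \le \lambda^4 \Zb.
    $$
    If $Z^\pm > \lambda Z$, then $Z < \lambda \Zb$ or $(Z^\pm)^2 / Z > \lambda^3 \Zb$. Each of these has probability at most $\lambda$, by \eqref{eq:many} and Markov's inequality.
\end{proof}

The second application shows that resolving the union anew spreads out the first matching, whatever it was to begin with. For $y \in \cM$, let $Z(X; y)$ count the colourings $\beta \sim \omega$ with $\omega(\beta^{-1}(1)) = y$, where $\omega$ is any labelling of the union of $X$. For $x \in \cM$, put
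$$
    w_x(y) = |\cM| \cdot \E_\nu[Z(X; y) \mid \text{the first matching of } X \text{ is } x].
$$
All the norms below are taken with respect to uniform probability measures.

\begin{lemma} \label{lemma:mix}
    Suppose $0 < \theta \le 1/(4r)$ and $n^{2r\theta} \le \ell^{1/4}$, and let $q = 1/(1 - \theta)$. Then $\|w_x\|_q \le \Zb e^{n / \sqrt{\ell}}$ for every $x \in \cM$.
\end{lemma}
\begin{proof}
    Fix $\alpha$. Throughout the proof we condition on $\alpha \sim \omega$ and on $\omega|_{\alpha^{-1}(1)}$ being a fixed labelling of $x$. The maps $\omega_i$ remain independent, and each is uniform among $n!^{\ell-1}$ possibilities. Consider a colouring $\beta$ with overlap $R$, and let $t = R_{11}$. For a bijection $g \colon \beta^{-1}(1) \to [n]$, put
    $$
        \phi_i(g) = n! \cdot \Pr\big[ \beta \text{ resolves } \omega_i \text{ and } \omega_i|_{\beta^{-1}(1)} = g \big].
    $$
    The event in \eqref{eq:both} is invariant under permutations of $[n]$, so it is independent of $\omega|_{\alpha^{-1}(1)}$. Hence $\|\phi_i\|_1 = K(R)/B(R)$.

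    To bound $\|\phi_i\|_\infty$, note that $g$ and the conditioning prescribe $\pi_v(1)$ and $\pi_v^{-1}(1)$ for every $v$, with $\pi_v(1) = 1$ for exactly $t$ values of $v$. This leaves at most $(\ell - 2)!^n \ell^t$ sequences $(\pi_v)$. The values of $\omega_i$ on $\alpha^{-1}(1) \cup \beta^{-1}(1)$ are known, so each sequence corresponds to at most $\prod_{a,b \ge 2} R_{ab}!$ maps. Therefore
    $$
        \phi_i(g) \le (\ell-2)!^n \ell^t\, \frac{\prod_{a,b \ge 2} R_{ab}!}{n!^{\ell-2}} = \frac{(\ell-2)!^n \ell^t\, t!}{B(R)} \cdot \frac{n!}{\prod_b R_{1b}!} \cdot \frac{n!}{\prod_a R_{a1}!} \le \frac{\ell!^n e^{2n/\ell} n^{2t}}{B(R)},
    $$
    where we bounded each multinomial coefficient by $\ell^n$ and used $(\ell-2)!\, \ell^2 \le \ell!\, e^{2/\ell}$. It follows that
    $$
        \|\phi_i\|_q \le \|\phi_i\|_1^{1 - \theta} \|\phi_i\|_\infty^{\theta} \le B(R)^{-1} K(R)^{1-\theta}\, \ell!^{\theta n} e^{2 \theta n / \ell} n^{2 \theta t}.
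    $$

    Each $y \in \cM$ is the image of exactly $n!$ tuples of bijections $(g_1, \ldots, g_r)$, and the contribution of $\beta$ to $w_x(y)$ is the average of $\prod_i \phi_i(g_i)$ over these tuples. By Jensen's inequality, this contribution has $q$-norm at most $\prod_i \|\phi_i\|_q$. Summing over $\beta$ and applying Lemma \ref{lemma:overlap}, we conclude that
    $$
        \|w_x\|_q \le \sum_{R \in \cR} \frac{\Zb}{|\cR|} \exp\Big( \frac{2n}{3\sqrt{\ell}} + \frac{n}{2\ell} \Big) \big( n^{2r\theta} \ell^{-1/4} \big)^{R_{11}} \le \Zb e^{n / \sqrt{\ell}},
    $$
    as required.
\end{proof}

\section{Parity patterns of random orthogonal arrays} \label{sec:main}

Lemma \ref{lemma:weak} only bounds a probability by $1/2$, but it does so after conditioning on the first $m$ layers. We amplify it by giving each of these layers its own group of companions and resolving every group anew.

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
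    We may assume $\cB \neq \varnothing$. Set
    $$
        \delta = \frac{\eta}{20}, \qquad \theta = \frac{\delta}{4r}, \qquad \ell = m^3, \qquad \zeta = \frac{\exp(-n^{1 - \eta/4})}{m+1}.
    $$
    Then $m \ell \le n^{\eta/5}$ and $n^{2r\theta} = n^{\delta/2} \le \ell^{1/4}$. Partition $[m \ell]$ into sets $I_1, \ldots, I_m$ of size $\ell$ with $\min I_j = j$. Write $X = (x_1, \ldots, x_m)$ and $X_j = (x_s)_{s \in I_j}$.

    Condition on the union of each $X_j$ and on all the layers $x_s$ with $s > m \ell$. Since $r \ge 2$, distinct layers of an array are disjoint, so the colourings resolving a union correspond bijectively to its ordered partitions into perfect matchings. Every choice of such partitions gives an array, hence the partitions are independent and uniformly random. The conditional probability that $X \in \cB$ is therefore
    \begin{equation} \label{eq:W}
        W = \frac{\sum_{(y_1, \ldots, y_m) \in \cB} \prod_{j} Z(X_j; y_j)}{\prod_j Z(X_j)}.
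    \end{equation}

    The right-hand side of \eqref{eq:W} is defined for any $m \ell$ perfect matchings. Let us fix $X$ and suppose, for the moment, that $x_{m+1}, \ldots, x_{m\ell}$ are independent and uniform. By H\"older's inequality and Lemma \ref{lemma:mix}, the numerator has expectation
    $$
        |\cM|^{-m} \sum_{(y_1, \ldots, y_m) \in \cB} \prod_j w_{x_j}(y_j) \le \nu(\cB)^\theta \prod_j \|w_{x_j}\|_{1/(1-\theta)} \le \nu(\cB)^\theta\, \Zb^{\,m} e^{n / \sqrt{m}}.
    $$
    It exceeds $\zeta^{-1}$ times this bound with probability at most $\zeta$. By \eqref{eq:many}, each factor of the denominator is less than $\zeta \Zb$ with probability at most $\zeta$. Thus
    $$
        W \le W_0 := \zeta^{-m-1} e^{n / \sqrt{m}}\, \nu(\cB)^\theta,
    $$
    except with probability at most $(m+1) \zeta = \exp(-n^{1 - \eta/4})$.

    Now return to the random array. By Lemma \ref{lemma:weak}, we have $\Pr[W \le W_0 \mid X] \ge 1/2$ for every value of $X$ which has probability at least $|\cM|^{-m}$. The remaining values in $\cB$ have total probability at most $\nu(\cB)$. As $W$ is the conditional probability of $X \in \cB$, we get
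    $$
        \Pr[X \in \cB] \le \nu(\cB) + 2 \Pr[X \in \cB \text{ and } W \le W_0] = \nu(\cB) + 2\, \E[W \mathbf{1}_{W \le W_0}] \le 3 W_0.
    $$
    Finally, $\log(3 \zeta^{-m-1}) + n / \sqrt{m} = O(n^{1 - \delta/2})$, which is less than $n^{1 - \delta/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
    Let $\delta$, $\theta$, and $m$ be as in Theorem \ref{thm:transfer}, and put $\eps = \delta \theta / 50$. We carry out the steps from Section \ref{sec:strategy}.

    \paragraph{Step \ref{step:fourier}.} Since $2^{d(k,n)} \le n^{\eps n}$, by \eqref{eq:fourier} it is enough to prove $|\E[\chi_U]| \le n^{-2 \eps n}$ whenever $L_U$ is not constant on plausible patterns. Such a family $U$ does not satisfy \ref{type:trivial}, and in case \ref{type:global} the bound follows from \eqref{eq:globalbias}. By Lemma \ref{lemma:types} we may assume \ref{type:local}, and by the symmetry between the coordinates we may take $c = k$.

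    \paragraph{Step \ref{step:resample}.} Some $i_0 \in [r]$ belongs to some, but not all, of the sets $U_{k,s}$. This splits $[n]$ into two non-empty classes. Choose distinct $s_2, \ldots, s_m$ from a class of size at least $n/2$, and $s_1$ from the other class. Then
    $$
        S_i = \{a \in [m] \colon i \in U_{k, s_a}\} \qquad \text{and} \qquad T_i = \{v \in [n] \colon k \in U_{i,v}\}
    $$
    form a signing with $\ell = m$, because each $U_{k,s_a}$ has even size and $S_{i_0}$ is $\{1\}$ or its complement.

    Let $X = (x_{s_1}, \ldots, x_{s_m})$, and condition on the union $E \subseteq [n]^r$ of these layers and on all the other layers. Let $\omega$ be the inclusion of $E$ in $[n]^r$. The array is now determined by a uniformly random colouring $\beta \sim \omega$, which gives $e \in E$ the last coordinate $s_{\beta(e)}$. The lexicographic order of the blocks is determined by their first $r$ coordinates, so it does not depend on $\beta$. Only two kinds of factors in \eqref{eq:chi} can depend on $\beta$:
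    \begin{itemize}
        \item For $a \in S_i$, the sign of the map $z \mapsto z_i$ on $A_{k, s_a}$. This is $\sgn(\omega_i|_{\beta^{-1}(a)})$.
        \item For $v \in T_i$, the sign of the map $z \mapsto z_k$ on $A_{i,v}$. This map sends $\omega_i^{-1}(v)$ onto $\{s_1, \ldots, s_m\}$ by $e \mapsto s_{\beta(e)}$, and its other values do not depend on $\beta$. Its sign is thus a fixed multiple of $\sgn(\beta|_{\omega_i^{-1}(v)})$.
    \end{itemize}
    Hence $\chi_U = \pm \psi(\omega, \beta)$ with a sign independent of $\beta$, and the conditional expectation of $\chi_U$ has absolute value $Z^\pm(X) / Z(X)$.

    \paragraph{Step \ref{step:small}.} Let $\lambda = m^{-n/20}$, and let $\cB \subseteq \cM^m$ be the set on which $Z^\pm > \lambda Z$. Lemma \ref{lemma:cancel} gives $\nu(\cB) \le 2 \lambda$. As $X$ has the same distribution as $(x_1, \ldots, x_m)$, Theorem \ref{thm:transfer} yields
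    $$
        |\E[\chi_U]| \le \E\big[ Z^\pm(X) / Z(X) \big] \le \lambda + \Pr[X \in \cB] \le \lambda + e^n (2 \lambda)^\theta \le n^{-2 \eps n}.
    $$
    This is the bound required in Step \ref{step:fourier}.
\end{proof}

\section{Concluding remarks} \label{sec:concluding}

\begin{itemize}
    \item Our results require $n$ to be large in terms of $k$. Some such assumption is necessary, as further relations do appear for $k = n+1$ \cite{fhw}. It would be interesting to locate the transition.

    \begin{problem}
        How fast can $k$ grow with $n$ if every plausible pattern is to be the parity pattern of some $\OA(k,n)$?
    \end{problem}

    \item The exponent $\theta$ in Theorem \ref{thm:transfer} is very small, as it inherits the constants of Theorem \ref{thm:keevash}. A positive answer to the following question would give $\theta = 1$ for a bounded number of layers, up to a subexponential factor.

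    \begin{problem}
        Fix $k \ge 4$ and $m \ge 2$. Do the layers of a uniformly random $\OA(k,n)$ satisfy $\Pr[(x_1, \ldots, x_m) = X] \le e^{o(n)} |\cM|^{-m}$ for every $X \in \cM^m$?
    \end{problem}

    \item We have only bounded the biases from above. For $k=3$ and even $n$, the statement that the sum in Lemma \ref{lemma:global} is non-zero is equivalent to the Alon--Tarsi conjecture, on which our method gives no information.
\end{itemize}

\end{document}
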